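\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}

\title[Clusters and toric ranks in the wild case]{Clusters and toric ranks of hyperelliptic curves in the wild case: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

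\begin{document}

\begin{abstract}
Fiore and Yelton proved that, in residue characteristic $2$, the toric rank of a hyperelliptic curve $y^2=f(x)$ is governed by the even clusters of roots of $f$ whose relative depth exceeds a threshold. We give a short proof of their main theorem. The threshold is read off from the radii of convergence of two square roots, and the relevant components of the relatively stable model are located by two arguments about arcs in a tree. No optimal approximation by squares, different, or genus computation is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$, with valuation $v$ and algebraically closed residue field $k$ of characteristic $2$. We consider a hyperelliptic curve
\[
Y:\ y^2=f(x),
\]
where $f\in K[x]$ is separable of degree $2g+1\ge 3$. The double cover $\varphi\colon Y\to X:=\proj^1_K$ is branched at $\infty$ and at the set $\RR\subset K^\alg$ of roots of $f$.

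\subsection{The problem}

Over a finite extension of $K$, the curve $Y$ has a semistable model. The first Betti number of the dual graph of its special fiber does not depend on the model and is called the \emph{toric rank}. One would like to compute it from the relative position of the roots.

A \emph{disc} is a set $D_{\alpha,b}=\{a\in K^\alg : v(a-\alpha)\ge b\}$ with $b\in\qq$. A \emph{cluster} is a nonempty set of the form $\s=D\cap\RR$ for a disc $D$, and it is \emph{even} or \emph{odd} according to its cardinality. Its \emph{children} are its maximal proper subclusters. An even cluster $\s$ has a \emph{parent} $\s'$, the smallest cluster strictly containing it. Put
\[
d_+(\s)=\min_{a,a'\in\s}v(a-a'),\qquad d_-(\s)=\min_{a,a'\in\s'}v(a-a').
\]
The \emph{relative depth} of $\s$ is $d_+(\s)-d_-(\s)>0$. We fix a \emph{center} $\alpha\in\s$ for each even cluster. The discs \emph{linked} to $\s$ are the $D_{\alpha,b}$ with $d_-(\s)\le b\le d_+(\s)$. These are the discs with $D\cap\RR=\s$, together with the smallest disc containing $\s'$.

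In odd residue characteristic, the toric rank is the number of even clusters that are not unions of smaller even clusters \cite{DDMM}. In residue characteristic $2$, a cluster must also be deep enough in order to count.

\subsection{The main result}

Fiore and Yelton work with a particular semistable model of $Y$, the \emph{relatively stable model}. The \emph{valid discs} index those components of its quotient by the hyperelliptic involution over which the cover is separable. Both notions are recalled in \S\ref{sec definitions}. We prove the following theorem, which is \cite[Theorem 1.2]{FY}.

\begin{thm}\label{thm main}
Let $\YY$ be the relatively stable model of $Y$ over a finite extension $K'$ of $K$ with uniformizer $\pi$. In \textup{(b)--(d)}, let $\s$ be an even cluster with center $\alpha$ and relative depth $m$.
\begin{enumerate}[(a)]
\item Every valid disc contains an even number of roots, possibly none.
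\item There are at most $2$ valid discs linked to $\s$.
\item There is a number $B_{f,\s}\in\qq_{\ge0}$ such that the number of valid discs linked to $\s$ is
\[
\textup{(i) $2$ if $m>B_{f,\s}$;}\qquad \textup{(ii) $1$ if $m=B_{f,\s}$;}\qquad \textup{(iii) $0$ if $m<B_{f,\s}$.}
\]
It is independent of $m$, in the sense that it does not change when each $a\in\s$ is replaced by $\alpha+\lambda(a-\alpha)$, where $\lambda\in(K^\alg)^\times$ and $v(\lambda)>-m$.

In case \textup{(i)}, each of the two discs gives rise to one component or to two disjoint components of the special fiber $\YY_s$. The components from one disc meet those from the other in exactly two nodes, both of thickness $(m-B_{f,\s})/v(\pi)$. If a disc gives rise to two components, each of them contains exactly one of these nodes.
\item We have $B_{f,\s}\le 4v(2)$. If $\s$ and $\s'$ each have an odd child, then
\[
B_{f,\s}\ge\Big(\frac{2}{|\s|-1}+\frac{2}{2g+1-|\s|}\Big)v(2).
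\]
\item Call an even cluster \emph{viable} if it falls under case \textup{(i)}. The toric rank of any semistable model of $Y$ is the number of viable clusters that are not disjoint unions of smaller viable clusters.
\end{enumerate}
\end{thm}

A closed formula for $B_{f,\s}$ is given in \eqref{eq B}. It agrees with the threshold of \cite{FY}, because scaling makes $m$ take every positive rational value and so (c) determines $B_{f,\s}$.

\begin{rmk}\label{rmk third case}
Part (c) in \cite{FY} describes two configurations, in which neither disc or one disc gives rise to two components. The second must be read as ``exactly one disc'', since both discs can give rise to two components (Example \ref{ex both split}). The statement above covers all three configurations.
\end{rmk}

\subsection{Comparison with other works}

The proof in \cite{FY}, like that in the longer paper \cite{FY22}, measures how well $f$ can be approximated by squares on each disc. It studies the resulting piecewise linear function and converts its slopes into differents and genera. A criterion derived from the minimal regular model then decides which discs are valid. Gehrunger and Pink \cite{GP} use a similar function, built from optimal decompositions of Laurent polynomials, to construct the stable marked model, and Gehrunger \cite{G} develops their method further. These works give more information than Theorem \ref{thm main}. In particular, we do not treat the $2$-rank formula of \cite{FY}.

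The proof below does without this function. On the algebraic side, we ask only whether a polynomial is a square modulo $4$. For a product of two suitable factors, uniqueness in Weierstrass preparation reduces this question to the factors. On the geometric side, Lemmas \ref{lemma no vertex} and \ref{lemma separable} replace the analysis of the special fibers attached to individual discs.

Several ingredients are borrowed. The factorization of $f$ along a cluster, the interval $[b_-,b_+]$, and the final count of nodes and components come from \cite{FY}; see also the separation of positive and negative exponents in \cite{GP}. Lemma \ref{lemma criterion} is classical (compare \cite{Liu96} and \cite[Proposition 1]{Lehr}). The truncated square root and the expression \eqref{eq tau} are due to Lehr and Matignon \cite[Definition 3.1, Theorem 5.1]{LM}, who use them for equidistant branch points. Analytic methods for wild covers appear in \cite{AW}, and the locus where a map of Berkovich curves fails to split is studied in \cite{Faber, CTT}. We use no result of \cite{FY}. Apart from basic commutative algebra and the stable reduction theorem, the results we quote are the general facts (F1)--(F4) in \S\ref{sec preliminaries}.

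\subsection{Outline of the paper}

The geometry is in \S\ref{sec model} and the algebra is in \S\ref{sec squares}, where we also prove part (a). We combine them in \S\ref{sec valid} to obtain (b)--(d), and we prove (e) in \S\ref{sec toric}. Two examples follow in \S\ref{sec examples}.

\subsection{Notation and conventions}

We write $\iota$ for the hyperelliptic involution, $\OO$ for the valuation ring of $K^\alg$, and a bar for reduction to $k$. An element of a ring is a \emph{square mod $4$} if it has the form $h^2+4r$ with $h,r$ in that ring. For a cluster $\s$ we put $f_\s=\prod_{a\in\s}(x-a)$. Berkovich spaces are taken over the completion of $K^\alg$. A node with local equation $uw=c$ has \emph{thickness} $v(c)/v(\pi)$.

\section{The relatively stable model}\label{sec model}

\subsection{Definitions}\label{sec definitions}

The next two definitions are those of \cite{FY}.

\begin{dfn}
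A semistable model $\YY$ of $Y$ to which $\iota$ extends is \emph{relatively stable} if $\YY_s$ contains none of the following:
\begin{itemize}
\item a \emph{vanishing node}, that is, a node whose two branches are exchanged by $\iota$;
\item a \emph{$(-1)$-line}, that is, a component isomorphic to $\proj^1_k$ containing exactly one node;
\item a \emph{horizontal $(-2)$-curve}, that is, a rational component having exactly two branches through nodes, where $\iota$ does not exchange these branches.
\end{itemize}
\end{dfn}

Such a model exists over a finite extension of $K$. For $g\ge2$, start with the stable model. For $g=1$, start with the stable model marked at the point above $\infty$; if it has a node, that node is vanishing because $\iota$ is inversion. After a quadratic extension, blow up each vanishing node so as to insert a line with two nodes of equal thickness. The involution exchanges these two nodes, and the resulting model is relatively stable. We will not need uniqueness. From now on we fix a relatively stable model $\YY$ and put $\XX=\YY/\langle\iota\rangle$.

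A disc $D=D_{\alpha,v(\beta)}$ defines a smooth model $\XX_D$ of $X$ with coordinate $z=(x-\alpha)/\beta$. Let $\YY_D$ be its normalization in the function field of $Y$, taken over an extension large enough that $(\YY_D)_s$ is reduced.

\begin{dfn}
The disc $D$ is \emph{separable} if $(\YY_D)_s\to(\XX_D)_s$ is generically \'etale. It is \emph{valid} if it is separable and $\XX$ dominates $\XX_D$.
\end{dfn}

\subsection{Preliminaries on models and analytic curves}\label{sec preliminaries}

We use the following standard facts. For (F1) see \cite[Proposition 10.3.48]{Liu}, and for the others see \cite{Ber, BPR}.

\begin{enumerate}[(F1)]
\item The model $\XX$ is semistable, so $\XX_s$ is a tree of projective lines. Smooth points of $\YY_s$ map to smooth points. Since no node is vanishing, nodes map to nodes, with the two branches lying over two different lines. In particular, distinct components over the same line are disjoint.

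\item A semistable model $\mathcal C$ of a curve $C$ has a functorial reduction map $C^\an\to\mathcal C_s$. The generic point of each component has a single preimage, called a \emph{vertex}. The preimages of the closed points, called \emph{formal fibers}, are the connected components of the complement of the vertices. The formal fiber of a smooth point is an open disc, and that of a node of thickness $t$ is an open annulus of modulus $tv(\pi)$. The boundary of the formal fiber of $P$ consists of the vertices of the components through $P$. If $P$ is smooth or lies on two components, the closure of its formal fiber is uniquely arcwise connected.

\item The directions (germs of arcs) at a point of type $2$ correspond functorially to the closed points of its residue curve. For a point of an open disc or annulus, this curve is $\proj^1_k$.

\item The space $X^\an$ is uniquely arcwise connected and is the quotient of $Y^\an$ by $\iota$. Its points of type $2$ are the points $\xi_D$ attached to the discs $D$, and $\XX$ dominates $\XX_D$ if and only if $\xi_D$ is a vertex of $\XX$. The points above $\xi_D$ correspond to the components of $(\YY_D)_s$, whose normalizations are their residue curves.
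\end{enumerate}

The word \emph{vertex} will always refer to $\XX$, and we call $D$ a vertex if $\xi_D$ is one. The vertices and the central arcs of the annuli in (F2) form a copy $\Gamma\subset X^\an$ of the dual tree of $\XX_s$. We identify the directions at $\xi\in X^\an$ with the connected components of $X^\an\smallsetminus\{\xi\}$. An open disc or annulus $U\subset X^\an$ has at most two boundary points, and arcs that start at $\xi\in U$ in different directions cannot leave $U$ through the same point. Hence
\begin{equation}\label{eq two directions}
\text{at most two directions at a point of $U$ contain points outside $U$.}
\end{equation}

\subsection{Split points and vertices}

Call a point of $X^\an$ or of $\XX_s$ \emph{split} if it has two preimages. Branch points are not split. If $\xi_D$ is split, then $D$ is separable by (F4). If a closed point of $\XX_s$ is split, then so is every point of its formal fiber, because $\iota$ exchanges the two formal fibers above it.

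\begin{lemma}\label{lemma no vertex}
An open disc or annulus $U\subset X^\an$ consisting of split points contains no vertex.
\end{lemma}

\begin{proof}
Over the line $L$ attached to a split vertex lie two components, which are exchanged by $\iota$ and map isomorphically to $L$. Each contains a node because $\YY_s$ is connected. Neither is a $(-1)$-line or a horizontal $(-2)$-curve, so each contains at least three nodes. By (F1), a split vertex therefore has valency at least $3$ in $\Gamma$. In particular, no leaf of $\Gamma$ lies in $U$. If $U$ contained a vertex, three directions at that vertex would contain leaves, contradicting \eqref{eq two directions}.
\end{proof}

\begin{lemma}\label{lemma separable}
Let $D$ be a separable disc containing a root. If $D$ is not a vertex, then $\xi_D$ lies in the formal fiber of a split point of $\XX_s$.
\end{lemma}

\begin{proof}
Let $U$ be the formal fiber containing $\xi_D$, and suppose that the corresponding point of $\XX_s$ has only one preimage. Then $W=\varphi^{-1}(U)$ is a formal fiber of $\YY$. By (F1) and (F2), its closure $\overline W$ is uniquely arcwise connected, and $\varphi$ maps $\partial W$ bijectively onto $\partial U$. Thus $\iota$ fixes $\partial W$ pointwise.

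Choose a root $a\in D$, and let $\gamma$ be the intersection of the arc $[a,\infty]$ with $\overline U$. This is an arc having $\xi_D$ as an interior point. Each of its endpoints is a branch point or lies in $\partial U$, and so lifts to a fixed point of $\iota$ in $\overline W$. The arc in $\overline W$ joining these two lifts is preserved by $\iota$. It is fixed pointwise, since an involution of an interval that fixes the endpoints is the identity. It therefore maps injectively to $X^\an$, with image $\gamma$.

It follows that $\xi_D$ has a single preimage $\eta\in W$ and that $\iota$ fixes two directions at $\eta$. By (F3), $\iota$ acts on the residue curve $\proj^1_k$ of $\eta$ with two fixed points, hence as $z\mapsto\varepsilon z$ with $\varepsilon^2=1$ in a suitable coordinate. As $k$ has characteristic $2$, this action is trivial. By (F4), this contradicts the separability of $D$.
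\end{proof}

\section{Squares modulo \texorpdfstring{$4$}{4}}\label{sec squares}

In this section $R_1$ denotes the ring of integers of a finite extension $K_1$ of $K$ containing all the constants involved.

\subsection{Separable discs}

For $D=D_{\alpha,v(\beta)}$, let $f_D\in\OO[z]$ be a scalar multiple of $f(\alpha+\beta z)$ with $\bar f_D\neq0$. It is determined up to a unit of $\OO$, and every such unit is a square.

\begin{lemma}\label{lemma criterion}
The disc $D$ is separable if and only if $f_D$ is a square mod $4$ in $\OO[z]$.
\end{lemma}

\begin{proof}
Write $Y$ as $y^2=f_D(z)$. If $f_D=h^2+4r$, then $w=(y-h)/2$ satisfies $w^2+hw=r$. This equation has discriminant $f_D$, so it defines a cover which is \'etale over the generic point of $(\XX_D)_s$. Hence $D$ is separable.

Conversely, let $S$ be the integral closure of $\Lambda=R_1[z]$ in $K_1(Y)$. It is normal of dimension $2$, hence Cohen--Macaulay, hence locally free over the regular ring $\Lambda$. The invertible module $S/\Lambda$ is free because $\Lambda$ is factorial. Thus $S=\Lambda[w]$, where $w^2+hw=r$ with $h,r\in\Lambda$. Comparing discriminants over $K_1[z]$ gives $h^2+4r=cf_D$ with $c\in K_1^\times$. If $D$ is separable, this discriminant has nonzero reduction, so $c$ is a unit.
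\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}\textup{(a)}]
If $D$ is separable, then $\bar f_D$ is a square, and its degree is $|D\cap\RR|$. So every separable disc contains an even number of roots.
\end{proof}

\subsection{The convergence of a square root}

Let $F\in1+T\OO[T]$ have degree $N\ge1$, and put $n=\lfloor N/2\rfloor$. Let $\sqrt F$ be its formal square root with constant term $1$, and let $q$ be the sum of the terms of $\sqrt F$ of degree at most $n$. Write $F-q^2=\sum_{i=n+1}^N\rho_iT^i$, and define
\begin{equation}\label{eq tau}
\tau(F)=\max\Big\{0,\ \max_{n<i\le N}\frac{2v(2)-v(\rho_i)}{i}\Big\}\in\qq_{\ge0}.
\end{equation}

\begin{lemma}\label{lemma tau}
For $0\ne\beta\in\OO$, the following are equivalent:
\begin{enumerate}[(i)]
\item $v(\beta)\ge\tau(F)$;
\item $F(\beta T)$ is congruent mod $4$ to the square of a polynomial in $\OO[T]$ of degree at most $n$;
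\item $F(\beta T)$ is a square mod $4$ in $\OO[[T]]$;
\item $\sqrt{F(\beta T)}\in\OO[[T]]$.
\end{enumerate}
In particular, $\sqrt F$ converges on the open disc $v(T)>\tau(F)$.
\end{lemma}

\begin{proof}
Condition (i) says that $\beta^i\rho_i\in4\OO$ for all $i$. Replacing $F$ by $F(\beta T)$, we may assume that $\beta=1$. If (i) holds, then $q^2$ is integral, so $q$ is integral by Gauss's lemma, and (ii) holds. Clearly (ii) implies (iii).

Assume (iii), say $F\equiv h^2\pmod 4$. Since $h(0)^2\equiv1\pmod 4$, we may divide $h$ by $h(0)$. Then $F=h^2(1+4u)$ with $u\in T\OO[[T]]$. The binomial series of $\sqrt{1+4u}$ has integer coefficients, which gives (iv).

Assume (iv), and write $\sqrt F=q+r$ with $r\in T^{n+1}R_1[[T]]$. If $r\not\equiv0\pmod 2$, take a coefficient $c$ of $r$ of least valuation, so that $v(c)<v(2)$. Then
\[
(F-q^2)/c^2=(r/c)^2+(2/c)\,q\,(r/c).
\]
The left side is a polynomial of degree at most $N<2n+2$. The right side reduces to a nonzero series divisible by $T^{2n+2}$, which is absurd. Hence $r\equiv0\pmod 2$, and $F-q^2=r(r+2q)\equiv0\pmod 4$. This is (i).
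\end{proof}

\subsection{Separating two factors}

\begin{lemma}\label{lemma factors}
Let $G_+,G_-\in1+T\OO[T]$, and assume that $\bar G_+=1$ or $\bar G_-=1$. If $G_+(1/z)\,G_-(z)$ is a square mod $4$ in $\OO[z,1/z]$, then $G_+$ and $G_-$ are squares mod $4$ in $\OO[[T]]$.
\end{lemma}

\begin{proof}
By the symmetry $z\mapsto1/z$, we may assume that $\bar G_+=1$. For $M$ large, $H=z^{2M}G_+(1/z)$ is a distinguished polynomial and $HG_-\equiv h^2\pmod 4$ for some $h\in R_1[z]$. Recall the Weierstrass preparation theorem \cite[IV, \S9]{Lang}: over a complete local ring, a power series with nonzero reduction is uniquely the product of a distinguished polynomial and a unit. Write $h=h_0u$ in this way over $R_1$. Then $H\cdot G_-$ and $h_0^2\cdot u^2$ are two such factorizations of the same series over $R_1/4R_1$. Hence $G_-\equiv u^2$ and $H\equiv h_0^2\pmod 4$. The last congruence says that $G_+(T)\equiv(T^Mh_0(1/T))^2\pmod 4$.
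\end{proof}

\section{Finding the valid discs linked to a cluster}\label{sec valid}

\subsection{The threshold}

Let $\s$ be an even cluster with center $\alpha$, and write $d_\pm=d_\pm(\s)$ and $m=d_+-d_-$. Choose $\beta_\pm$ with $v(\beta_\pm)=d_\pm$, and set
\[
F_+(T)=\prod_{a\in\s\smallsetminus\{\alpha\}}\Big(1-\frac{a-\alpha}{\beta_+}\,T\Big),\qquad
F_-(T)=\prod_{a\in\RR\smallsetminus\s}\Big(1-\frac{\beta_-}{a-\alpha}\,T\Big).
\]
These polynomials lie in $1+T\OO[T]$ and have degrees $|\s|-1$ and $2g+1-|\s|$. For a nonzero constant $c$ we have
\begin{equation}\label{eq factorization}
f_\s=(x-\alpha)^{|\s|}\,F_+\Big(\frac{\beta_+}{x-\alpha}\Big),\qquad f/f_\s=c\,F_-\Big(\frac{x-\alpha}{\beta_-}\Big).
\end{equation}
Define
\begin{equation}\label{eq B}
B_{f,\s}=\tau(F_+)+\tau(F_-),\qquad b_+=d_+-\tau(F_+),\qquad b_-=d_-+\tau(F_-).
\end{equation}
These numbers do not depend on the choice of $\beta_\pm$, and $b_+-b_-=m-B_{f,\s}$. We write $b_\pm(\s)$ when the cluster varies, and we put $D_\pm(\s)=D_{\alpha,b_\pm}$.

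Since $|\s|$ is even, \eqref{eq factorization} and Lemma \ref{lemma tau} show that on the analytic affine line
\begin{equation}\label{eq square roots}
f_\s\text{ is a square on }\{v(x-\alpha)<b_+\},\qquad f/f_\s\text{ is a square on }\{v(x-\alpha)>b_-\}.
\end{equation}
Neither function vanishes on its region. So if $b_-<b_+$, the cover $\varphi$ is trivial over the open annulus
\[
A(\s)=\{b_-<v(x-\alpha)<b_+\}.
\]

\begin{prop}\label{prop interval}
A disc $D_{\alpha,b}$ linked to $\s$ is separable if and only if $b_-\le b\le b_+$.
\end{prop}

\begin{proof}
Let $v(\beta)=b$, and put $G_+(T)=F_+(\beta_+T/\beta)$ and $G_-(T)=F_-(\beta T/\beta_-)$. Both are integral because $d_-\le b\le d_+$, and one of them reduces to $1$ because $d_-<d_+$. By \eqref{eq factorization}, for $D=D_{\alpha,b}$ we may take
\[
f_D=z^{|\s|}\,G_+(1/z)\,G_-(z).
\]
This is a square mod $4$ if and only if $d_+-b\ge\tau(F_+)$ and $b-d_-\ge\tau(F_-)$. Indeed, ``if'' follows from (i)$\Rightarrow$(ii) in Lemma \ref{lemma tau}, and ``only if'' follows from Lemma \ref{lemma factors} and (iii)$\Rightarrow$(i). Now apply Lemma \ref{lemma criterion}.
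\end{proof}

\subsection{Valid discs and split nodes}

\begin{prop}\label{prop valid}
If $b_->b_+$, no valid disc is linked to $\s$. Otherwise the valid discs linked to $\s$ are exactly $D_-(\s)$ and $D_+(\s)$.
\end{prop}

\begin{proof}
By Proposition \ref{prop interval}, it suffices to decide for which $b\in[b_-,b_+]$ the disc $D=D_{\alpha,b}$ is a vertex. If $b_-<b<b_+$, then $\xi_D\in A(\s)$, so $D$ is not a vertex by Lemma \ref{lemma no vertex}.

Suppose that $b=b_\pm$ and that $D$ is not a vertex. By Lemma \ref{lemma separable}, $\xi_D$ lies in an open disc or annulus $U$ consisting of split points. As $U$ contains no branch point, \eqref{eq two directions} shows that at most two directions at $\xi_D$ contain branch points. This excludes $b=d_+$ and $b=d_-$, where $\infty$ and the children of $\s$, respectively of $\s'$, occupy at least three directions. Hence for all rational $b'$ near $b$, on either side, the disc $D_{\alpha,b'}$ is linked to $\s$ and its point lies in $U$. All these discs are separable, contradicting Proposition \ref{prop interval}.
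\end{proof}

Thus $\s$ is viable if and only if $b_-<b_+$, and in that case $D_+(\s)\cap\RR=\s$.

\begin{prop}\label{prop nodes}
The map $\s\mapsto A(\s)$ is a bijection from the viable clusters to the formal fibers of the split nodes of $\XX_s$.
\end{prop}

\begin{proof}
Let $\s$ be viable. The annulus $A(\s)$ contains no vertex, and its two boundary points are vertices. By (F2) it is the formal fiber of a node. Its preimage is disconnected, so this node is split. The map is injective because $\s=D_+(\s)\cap\RR$.

Conversely, let $U$ be the formal fiber of a split node. It contains no branch point. In particular $\infty\notin U$, so $U=\{b_1<v(x-\alpha)<b_2\}$ for some $\alpha$ and some $b_1<b_2$, and $D_{\alpha,b_2}$ is a vertex. The discs $D=D_{\alpha,b}$ with $b_1<b<b_2$ are separable, and they all meet $\RR$ in the same set $\s$. Its cardinality is even by the proof of part (a).

If $\s$ were empty, we could take $f_D\in1+z\OO[z]$ for such a disc $D$. By Lemmas \ref{lemma criterion} and \ref{lemma tau}, $f$ would be a nowhere vanishing square on the open disc $\{v(x-\alpha)>b\}$. This open disc contains the vertex $D_{\alpha,b_2}$, contradicting Lemma \ref{lemma no vertex}.

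So $\s$ is an even cluster, and we may take $\alpha$ to be its center. Proposition \ref{prop interval} gives $b_-\le b_1<b_2\le b_+$. Hence $\s$ is viable and $U\subseteq A(\s)$. Both sets are formal fibers, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}\textup{(b), (c)}]
The number of valid discs is given by Proposition \ref{prop valid}, since $b_+-b_-=m-B_{f,\s}$. Scaling $\s$ by $\lambda$ about $\alpha$ leaves $F_+$ and $F_-$ unchanged if we replace $\beta_+$ by $\lambda\beta_+$. It therefore leaves $B_{f,\s}$ unchanged.

Let $\s$ be viable. By Proposition \ref{prop nodes}, the lines of $\XX_s$ attached to $D_+(\s)$ and $D_-(\s)$ meet at a split node, which is their only common point. The components above the two lines thus meet in exactly two nodes $Q$ and $\iota Q$. Their formal fibers are isomorphic to $A(\s)$, so their thickness is $(m-B_{f,\s})/v(\pi)$. Above each line there are one or two components. If there are two, they are disjoint by (F1) and exchanged by $\iota$, so one contains $Q$ and the other contains $\iota Q$.
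\end{proof}

\subsection{Estimating the threshold}

\begin{proof}[Proof of Theorem \ref{thm main}\textup{(d)}]
Let $F$ be $F_+$ or $F_-$. Since $F(4T)\equiv1\pmod 4$, Lemma \ref{lemma tau} gives $\tau(F)\le2v(2)$. This proves the upper bound.

If all the $\rho_i$ in \eqref{eq tau} have positive valuation, then $q$ is integral and $\bar F=\bar q^{\,2}$. Therefore $\tau(F)\ge2v(2)/\deg F$ whenever $\bar F$ is not a square. The multiplicities of the roots of $\bar F_+$ are the cardinalities of the children of $\s$ not containing $\alpha$. Those of $\bar F_-$ are the cardinalities of the children of $\s'$ other than $\s$. If the even cluster $\s$ has an odd child, it has at least two, and one of them does not contain $\alpha$. An odd child of $\s'$ is different from $\s$. So under the hypothesis of (d), neither $\bar F_+$ nor $\bar F_-$ is a square, and the lower bound follows.
\end{proof}

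\section{The toric rank}\label{sec toric}

We have counted the split nodes of $\XX_s$. It remains to count the split vertices.

\begin{prop}\label{prop vertices}
The map $\s\mapsto D_+(\s)$ is a bijection from the viable clusters that are disjoint unions of smaller viable clusters to the split vertices.
\end{prop}

\begin{proof}
Let $\s=\cc_1\sqcup\dots\sqcup\cc_r$ with $r\ge2$, where all these clusters are viable. At the vertex $\xi=\xi_{D_+(\s)}$ we have $v(x-a)=b_+(\s)$ for every $a\in\s$, and
\[
b_-(\s)<b_+(\s)\le d_+(\s)\le d_-(\cc_i)<b_+(\cc_i).
\]
By \eqref{eq square roots}, each factor of $f=(f/f_\s)\,f_{\cc_1}\cdots f_{\cc_r}$ is a nowhere vanishing square near $\xi$. Hence $\xi$ is split. The map is injective because $\s=D_+(\s)\cap\RR$.

Conversely, let $D$ be a split vertex and $L$ its line. The two components over $L$ are disjoint, so every point of $L$ is split. A direction at $\xi_D$ corresponding to a smooth point of $\XX_s$ is the formal fiber of that point, and therefore contains no branch point. So each direction that does contain a branch point corresponds to a split node, and begins with an annulus $A(\cc)$ by Proposition \ref{prop nodes}.

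For the direction of $\infty$, this gives $D=D_+(\s)$ with $\s=D\cap\RR$ viable. For a direction containing a root of $\s$, it gives $D=D_-(\cc)$, where the viable cluster $\cc$ is the set of roots in that direction. We have $\cc\ne\s$ because $D_-(\s)\ne D_+(\s)$. These clusters $\cc$ partition $\s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}\textup{(e)}]
The toric rank is the number of nodes of $\YY_s$, minus the number of its components, plus $1$. The same expression vanishes for the tree $\XX_s$. By (F1), the toric rank is therefore the number of split nodes minus the number of split vertices. Propositions \ref{prop nodes} and \ref{prop vertices} complete the proof.
\end{proof}

\section{Examples}\label{sec examples}

\begin{ex}
Take $f=x(x-\lambda)(x^3+x^2-4x+1)$ with $v(\lambda)>0$, as in \cite[Example 8.1]{FY}. The only even cluster is $\s=\{0,\lambda\}$, with center $0$. Here $F_+=1-T$, so $\tau(F_+)=2v(2)$. Also
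\[
F_-=1-4T+T^2+T^3=(1-2T)^2-3T^2+T^3,
\]
so $\tau(F_-)=v(2)$. Thus $B_{f,\s}=3v(2)$, and the toric rank is $1$ if $v(\lambda)>3v(2)$ and $0$ otherwise.
\end{ex}

\begin{ex}\label{ex both split}
Let $v(\lambda)>4v(2)$ and
\[
\RR=\{0,\ \lambda^3,\ \lambda^2,\ \lambda^2+\lambda^3,\ \lambda,\ \lambda+\lambda^3,\ 1\}.
\]
The even clusters are three pairs, the set $\s$ of the first four roots, and its parent $\s'$, which consists of the first six. All five have relative depth at least $v(\lambda)$, so they are viable. By Proposition \ref{prop vertices}, the vertices $D_+(\s)$ and $D_+(\s')$ are split, and the toric rank is $5-2=3$.

Take $0$ as the center of $\s$ and of $\s'$. The polynomials $F_-$ for $\s$ and $F_+$ for $\s'$, formed with the scalar $\lambda$, are both congruent to $(1-T)^2$ mod $4$. Hence $D_-(\s)=D_{0,v(\lambda)}=D_+(\s')$. So both valid discs linked to $\s$ give rise to two components, as claimed in Remark \ref{rmk third case}.
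\end{ex}

\end{document}
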